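\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\hz}{\widehat z}
\newcommand{\hb}{\widehat\beta}

\title{A Koml\'os--Major--Tusn\'ady Theorem for Regression Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the linear quantile regression process with a fixed design and independent, possibly heteroscedastic responses. Portnoy (2012) coupled an interpolated version of this process with a Gaussian process at the rate $n^{-1/2}\log^{5/2}n$. He conjectured that the power of the logarithm must exceed one, its value for sample quantiles. First, we show that the one-sample rate $n^{-1/2}\log n$ holds for regression quantiles as well. It holds for the process itself, uniformly over a compact interval of quantile indices, and for every bounded design, discrete designs included. Second, we make the bound non-asymptotic. With $p$ regressors of norm at most $\zeta$, the Euclidean coupling error exceeds $C\zeta(p\log n+t)/\sqrt n$ with probability at most $e^{-t}$, provided $\zeta^2(p\log n+t)\le cn$. Third, we show that for no design can a coupling with the limiting Gaussian process improve on the order $n^{-1/2}\log n$. The proof applies the pivotal representation of the quantile score recursively, conditioning on the solutions of the dual linear program.
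\end{abstract}

\section{Introduction}

The regression quantiles of Koenker and Bassett \cite{KB78} extend order statistics to the linear model. Uniform confidence bands, tests of constant effects, and estimates of conditional densities use many quantile indices at once. They therefore rest on a Gaussian approximation to the whole regression quantile process, whose weak convergence was established in \cite{GJ92}.

Without regressors, the accuracy of this approximation is known exactly. The construction of Koml\'os, Major and Tusn\'ady \cite{KMT} couples the sample quantile process with a Brownian bridge at the optimal rate $n^{-1/2}\log n$; see \cite{CR78}. With regressors, the usual argument first replaces the estimator by its linear term. The remainder is of order at least $n^{-1/4}$ even in the one-sample problem \cite{Kiefer}, so bounding its size cannot give the optimal rate.

Portnoy \cite{Portnoy} went past this barrier by combining the finite-sample density of the estimator with a dyadic construction. He took a fixed number of bounded regressors satisfying a Cram\'er-type condition. For the linear interpolant of the process on a grid of mesh $n^{-b}$, $b<1$, he obtained the rate $n^{-1/2}\log^{5/2}n$. For the process itself this gives $n^{-a}$ for each $a<1/2$. In Remark (2) after his Theorem 2, he conjectured that regression requires a higher power of $\log n$ than the one-sample problem. For a growing number $p$ of regressors with norm at most $\zeta$, \cite{BCCF} constructed a Gaussian coupling of the coefficient process under the condition $p^7\zeta^6=o(n^{1-\epsilon})$.

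In this paper we determine the optimal rate. First, we show that under standard conditions on the conditional densities no extra power of $\log n$ is needed, contrary to the conjecture. Interpolation and the Cram\'er-type condition are not needed either. Second, our bound has an exponential tail and is explicit in the dimension. The coupling error vanishes when $p^2\zeta^2\log^2n=o(n)$. Third, we prove a lower bound of order $n^{-1/2}\log n$ for every design.

Our starting point is the analysis of $\ell_1$-penalized quantile regression by Belloni and Chernozhukov \cite{BC11}. They use the fact that the score at the truth is pivotal, being a function of the design and of independent uniform variables. They pass from the score to the estimator through convexity and through the dual linear program. We apply these ideas at every scale. Given two fitted quantile planes, the observations between them have independent uniform ranks again, and the next plane solves a new median regression. Given also the dual signs of that regression, the estimator has a smooth, nearly Gaussian density. This Gaussian component absorbs the linearization error.

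\subsection{Notation}
We write $\En[g_i]=n^{-1}\sum_{i\le n}g_i$. The Euclidean and operator norms are both denoted by $\|\cdot\|$, and $\Id$ is the identity matrix. We set $\sign(0)=0$. The positive constants $c,C$ may change from line to line, and they depend only on the constants in the stated conditions. In particular they do not depend on $n$, $p$, or the design. A term $O(a)$ has norm at most $Ca$. A standard Brownian bridge in $\RR^p$ has independent Brownian bridges as coordinates.

We enlarge the probability space when necessary. Some couplings are built conditionally. They can be chosen measurably because, for a continuous nonnegative cost, optimal couplings admit a selection that is measurable in the marginals \cite[Corollary 5.22]{Villani}.

\section{The Estimator, the Conditions, and Overview of Results}

\subsection{Basic Setting}
We observe independent responses $y_1,\ldots,y_n$ at non-random points $x_1,\ldots,x_n\in\RR^p$. Fix $0<\alpha_0<\alpha<1/2$ and let $\mU=[\alpha,1-\alpha]$. The quantile function of $y_i$ is assumed to satisfy
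\begin{equation}\label{eq:model}
Q_i(u)=x_i'\beta(u),\qquad \alpha_0\le u\le 1-\alpha_0 .
\end{equation}
With $\rho_u(y)=(u-1\{y\le0\})y$, the regression quantile $\hb(u)$ is any minimizer of $\sum_i\rho_u(y_i-x_i'b)$. Our bounds hold simultaneously for all minimizers.

\subsection{General Regularity Conditions}

\textbf{D.1.} \textit{Design. We have $n\ge3$ and $\En[x_ix_i']=\Id$. We write $\zeta=\max_i\|x_i\|$.}

\medskip
By equivariance, D.1 is only a normalization of a design of full rank. It implies $p\le\zeta^2\le n$.

\medskip\noindent
\textbf{D.2.} \textit{Smoothness. The map $u\mapsto\beta(u)$ has a derivative $\dot\beta$. For some $K\ge1$, all $i$, and all $u,v\in[\alpha_0,1-\alpha_0]$,}
$$
1/K\le x_i'\dot\beta(u)\le K,\qquad |x_i'\dot\beta(u)-x_i'\dot\beta(v)|\le K|u-v| .
$$

The density of $y_i$ at its $u$-quantile is $1/x_i'\dot\beta(u)$. Thus D.2 says that the densities are Lipschitz and bounded above and away from zero over the central quantiles. This is Condition F of \cite{Portnoy} on a slightly larger interval, together with the customary bounds on the densities. The tails of $y_i$ are unrestricted. Define
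$$
J(u)=\En\big[x_ix_i'/x_i'\dot\beta(u)\big].
$$
Its eigenvalues lie in $[1/K,K]$, and it is $K^3$-Lipschitz in $u$.

\subsection{Examples of Simple Sufficient Conditions}

{\sc Design 1: Location Model.} Let $y_i=x_i'\beta^o+e_i$, where the design contains an intercept and the $e_i$ are i.i.d. Then D.2 holds if the density of $e_i$ is positive and locally Lipschitz. Normal, Laplace and Cauchy errors all qualify.

\medskip\noindent
{\sc Design 2: Location-Scale Model.} Let $y_i=x_i'\beta^o+(x_i'\eta)e_i$, with the same errors. Then D.2 holds if the scales $x_i'\eta$ are bounded above and away from zero.

\medskip
In both examples the regressors may be dummies or take values in a lattice.

\subsection{Overview of Main Results}
For a standard Brownian bridge $B$ in $\RR^p$, defined on the same space as the data, let
$$
\mE_n(B)=\sup_{u\in\mU}\big\|\sqrt n\,J(u)(\hb(u)-\beta(u))-B(u)\big\| .
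$$
Our first main result, Theorem \ref{thm:main}, constructs $B$ such that
\begin{equation}\label{eq:overview}
\mE_n(B)\le C\zeta p\,\frac{\log n}{\sqrt n}
\end{equation}
with probability at least $1-n^{-2}$, provided $\zeta^2p\log n\le cn$. When $\zeta$ is bounded, the Borel--Cantelli lemma gives bridges $B_n$ with $\mE_n(B_n)=O(n^{-1/2}\log n)$ almost surely. Linear interpolation does not increase uniform distances, so this also covers the formulation in \cite{Portnoy}. Our second main result, Theorem \ref{thm:lower}, shows that $\mE_n(B)\ge cn^{-1/2}\log n$ with probability tending to one, whatever the coupling.

When $\zeta^2$ is of order $p$, the bound (\ref{eq:overview}) vanishes if $p^3\log^2n=o(n)$. The condition in \cite{BCCF} then reads $p^{10}=o(n^{1-\epsilon})$. Up to logarithms, ours is the classical condition for normality of one linear functional at one quantile index \cite{Welsh,HS00}; see \cite{HPTZ} for a later account.

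\begin{remark}[Scope]
The bounds match in $n$ for bounded designs. We do not claim that the factor $\zeta p$ is optimal. We also take (\ref{eq:model}) to be exact, whereas \cite{BCCF} allows a series approximation error.
\end{remark}

\section{Main Results and Main Proofs}

We first couple a single median regression with a Gaussian vector. We then apply this coupling at the nodes of a dyadic tree. The lemmas are proved in the appendices.

\subsection{Dual Sign Patterns}
Let $a_1,\ldots,a_k\in\RR^p$, and let $T_1,\ldots,T_k$ be independent with densities $g_i$. Consider
\begin{equation}\label{eq:LAD}
\min_{z\in\RR^p}\ \sum_i|T_i-a_i'z|+\xi'z .
\end{equation}
Every quantile regression has this form, since $2\rho_u(y)=|y|+(2u-1)y$. Call $\xi$ \emph{generic} if it is not of the form $\sum_i\sigma_ia_i$ with $\sigma\in[-1,1]^k$ having fewer than $p$ coordinates in $(-1,1)$. The non-generic vectors lie in finitely many hyperplanes.

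\begin{lemma}[Dual Sign Patterns]\label{lem:dual}
1. Almost surely, no $z$ has more than $p$ zero residuals $T_i-a_i'z$.

2. Let $\xi$ be generic and the criterion coercive. Almost surely, (\ref{eq:LAD}) has a unique solution $\hz$. The signs $s_i=\sign(T_i-a_i'\hz)$ include exactly $p$ zeros and satisfy $\|\sum_is_ia_i-\xi\|\le p\max_i\|a_i\|$.

3. In that case $s$ belongs to a non-random set $\mathcal S$ with the following property. If $\sigma\in\mathcal S$ has zero set $H$, the matrix $a_H$ with rows $a_i'$, $i\in H$, is invertible, and up to null sets
\begin{equation}\label{eq:event}
\{s=\sigma\}=\{\sign(T_i-a_i'a_H^{-1}T_H)=\sigma_i\text{ for all }i\}.
\end{equation}
Hence the density of $\hz$ given $s=\sigma$ is proportional to
\begin{equation}\label{eq:density}
\prod_{i\in H}g_i(a_i'z)\prod_{i\notin H}P\big(\sign(T_i-a_i'z)=\sigma_i\big).
\end{equation}
Given $(s,\hz)$, the $T_i$ with $i\notin H$ are independent, each conditioned to lie on its side of $a_i'\hz$.
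\end{lemma}

This is the computation behind the finite-sample density in \cite{KB78}, and the interpolation property is the one used in \cite{BC11}. Summing over $\sigma$ would produce the probability that a discrete sum falls in a small set. That is where \cite{Portnoy} needs a Cram\'er-type condition. We keep $\sigma$ fixed instead.

\subsection{Coupling of a Single Median Regression}
In this subsection we impose the following conditions on (\ref{eq:LAD}), for some $K_1\ge1$, $\theta>0$ and $A\ge p$. Constants depend only on $K_1$.
\begin{enumerate}
\item[\textbf{M.1.}] $\|a_i\|\le\theta$, and $\Omega_0=\sum_ia_ia_i'$ has eigenvalues in $[1/2,2]$.
\item[\textbf{M.2.}] $T_i=\mu_i^{-1}(V_i)$, with $V_i$ i.i.d.\ uniform on $(-1,1)$. Each $\mu_i:\RR\to\RR$ has a $K_1$-Lipschitz derivative $\dot\mu_i$ with values in $[1/K_1,K_1]$.
\item[\textbf{M.3.}] $\max_i|\mu_i(0)|\le\theta\sqrt A$ and $\sum_i\mu_i(0)^2\le A$. The vector $\xi$ is generic, $\|\xi\|\le\theta A$, and $\theta^2A\le c_1$.
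\end{enumerate}
The constant $c_1\le1/16$ is fixed in Lemma \ref{lem:local}. The criterion is coercive because $\sum_i|a_i'z|\ge\|z\|/(2\theta)$. With $\varrho=1/(8K_1\theta)$,
\begin{equation}\label{eq:half}
|\mu_i(a_i'z)|\le1/2\quad\text{whenever }\|z\|\le2\varrho .
\end{equation}
The signs $\varepsilon_i=\sign(V_i)$ are pivotal: they are i.i.d.\ Rademacher whatever the functions $\mu_i$.

Write $\langle Y\rangle=\min(\|Y\|/\theta,\theta^{-2})$. We call a random vector $Y$ \emph{negligible} if $\Ep\exp(\langle Y\rangle/C)\le e^A$ for a constant $C$. A sum of two negligible vectors is negligible by the Cauchy--Schwarz inequality. A sufficient condition is
\begin{equation}\label{eq:tail}
P(\|Y\|>C\theta t)\le Ce^{-t}\quad\text{for all }A\le t\le c_1\theta^{-2}.
\end{equation}
Indeed, (\ref{eq:tail}) gives $P(\langle Y\rangle>C't)\le Ce^{-t}$ for all $t\ge A$. We then integrate and use Jensen's inequality and $A\ge1$.

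We need three preliminary results. The first turns an approximate Stein identity into a coupling.

\begin{lemma}[From Integration by Parts to Coupling]\label{lem:stein}
Let $X,e$ be square integrable random vectors in $\RR^p$, and let $\chi\in[0,1]$ be random. Suppose that
$$
\Ep[X\phi(X)]=\Ep[\chi\nabla\phi(X)+e\,\phi(X)]
$$
for all smooth bounded $\phi$ with bounded gradient. Then $X$ can be coupled with $Z\sim N(0,\Id)$ so that, for all $\lambda>0$,
$$
\Ep e^{\lambda\|X-Z\|}\le\tfrac12\Ep e^{2\lambda\|e\|}+\tfrac12\Ep e^{2\lambda(1-\chi)\|\widetilde Z\|},
$$
where $\widetilde Z\sim N(0,\Id)$ is independent of $(X,e,\chi)$.
\end{lemma}

The proof adapts the Gaussian interpolation argument of \cite{OV,LNP}; see also \cite{Bonis,FK}. The second result treats a sum of independent vectors that has been smoothed by a Gaussian. Couplings for unsmoothed sums are much deeper \cite{Zaitsev}, and we do not need them.

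\begin{lemma}[Smoothed Sums]\label{lem:sums}
Let $d_i\in\RR^p$ be non-random, with $\|d_i\|\le C\theta$ and $\sum_id_id_i'\preceq2\Id$. Let $\eta_i$ be independent and centered, with $|\eta_i|\le2$. Let $R=\sum_id_i\eta_i$ have covariance $\Gamma$. Let $N\sim N(0,\Sigma)$ be independent of the $\eta_i$, where $c\Id\preceq\Sigma\preceq2\Id$. Then $R+N$ can be coupled with $Z\sim N(0,\Id)$ so that
$$
\Ep\exp\big(\|R+N-(\Sigma+\Gamma)^{1/2}Z\|/(C\theta)\big)\le e^p .
$$
\end{lemma}

The third result localizes the estimator by the convexity and contraction argument of \cite{BC11}.

\begin{lemma}[Localization and Sign Sums]\label{lem:local}
Assume M.1--M.3 with $c_1$ small enough, and let $A\le t\le c_1\theta^{-2}$. Then $t\le\varrho^2$, and the following hold.

1. With probability at least $1-e^{-t}$, $\|\hz\|\le C\sqrt t\le\varrho$.

2. Let $d_i$ be as in Lemma \ref{lem:sums}. Let $\phi_i$ be non-random $K_1$-Lipschitz functions with $|\phi_i(0)|\le|\mu_i(0)|$. With probability at least $1-Ce^{-t}$,
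$$
\Big\|\sum_is_id_i\phi_i(a_i'\hz)\Big\|\le C\theta t .
$$
\end{lemma}

We can now prove the result that takes the place of Tusn\'ady's lemma.

\begin{theorem}[One-Step Coupling]\label{thm:step}
Assume M.1--M.3, and let
$$
X=1\{\|\hz\|\le\varrho\}\sum_ia_i\mu_i(a_i'\hz).
$$
Then $X$ can be coupled with $Z\sim N(0,\Id)$ so that $\Ep\exp(\langle X-\Omega_0^{1/2}Z\rangle/C)\le e^A$.
\end{theorem}

The proof splits $X$ into two parts. One is nearly Gaussian given the dual signs. The other is a function of those signs, and differs from a pivotal score by a term whose size is of order $\theta^{1/2}$ for fixed $A$. This term is conditionally centered. When added to the Gaussian part, it costs only its variance, which is of order $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:step}]
Step 1. (Decomposition) Let $w_i=\dot\mu_i(0)$ and $\Omega_k=\sum_iw_i^ka_ia_i'$. Define
$$
\Sigma=\Omega_1\Omega_2^{-1}\Omega_1,\qquad d_i=a_i-w_i\Omega_1\Omega_2^{-1}a_i .
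$$
The eigenvalues of $\Omega_1,\Omega_2,\Sigma$ lie in $[c,C]$, and $\|d_i\|\le C\theta$. Direct computation gives
\begin{equation}\label{eq:orth}
\sum_iw_id_ia_i'=0,\qquad \sum_id_id_i'=\Omega_0-\Sigma .
\end{equation}
Put
$$
M=\sum_iw_ia_i(s_i+\mu_i(0)),\qquad S=\sum_id_i(s_i+\mu_i(0)),\qquad Y=\Omega_2^{-1/2}(M+\Omega_2\hz).
$$
Both $M$ and $S$ are functions of $s$. By (\ref{eq:orth}),
$$
\sum_ia_i\big(s_i+\mu_i(0)+w_ia_i'\hz\big)=\Omega_1\Omega_2^{-1/2}Y+S .
$$
Lemma \ref{lem:dual} gives $\|\sum_is_ia_i\|\le2\theta A$. Also $\mu_i(y)=\mu_i(0)+w_iy+O(y^2)$. So when $\|\hz\|\le\varrho$, the left side equals $X+O(\theta A+\theta\|\hz\|^2)$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:decomp}
X-\Omega_1\Omega_2^{-1/2}Y-S\quad\text{is negligible.}
\end{equation}

Step 2. (The Gaussian part) By (\ref{eq:density}) and (\ref{eq:half}), the density $q$ of $\hz$ given $s$ is proportional on $\{\|z\|\le2\varrho\}$ to
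$$
\prod_{i\in H}\dot\mu_i(a_i'z)\prod_{i\notin H}\big(1-s_i\mu_i(a_i'z)\big).
$$
It is positive and Lipschitz there. For $s_i=\pm1$ and $|\mu|\le1/2$ we have $s_i/(1-s_i\mu)=s_i+\mu+O(\mu^2)$. Moreover,
$$
\dot\mu_i(y)\mu_i(y)=w_i(\mu_i(0)+w_iy)+O(\mu_i(0)^2+y^2).
$$
The $p$ indices in $H$ contribute $O(\theta p)$ to the gradient. Hence, almost everywhere on this ball, $-\nabla\log q(z)=M+\Omega_2z+e_0(z)$ with
\begin{equation}\label{eq:score}
e_0(z)=\sum_is_ia_i\big(\dot\mu_i(a_i'z)-w_i\big)+O(\theta A+\theta\|z\|^2).
\end{equation}
The sum in (\ref{eq:score}) is $O(\|z\|)$ by M.1. Thus $\|\Omega_2z\|+\|e_0(z)\|\le C_2\varrho$ on the ball, for a constant $C_2$.

Suppose $\|M\|>(C_2+1)\varrho$. Then $q(z-\varrho M/\|M\|)\ge e^{\varrho^2}q(z)$ for $\|z\|\le\varrho$, so that $P(\|\hz\|\le\varrho\mid s)\le e^{-\varrho^2}$. Let
$$
\chi(z)=1\{\|M\|\le(C_2+1)\varrho\}\,\min\big(1,(2-\|z\|/\varrho)_+\big),\qquad \chi=\chi(\hz).
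$$
The last bound and Lemma \ref{lem:local} give
\begin{equation}\label{eq:chi}
P(\chi<1)\le2\exp(-c_1\theta^{-2}).
\end{equation}
Let $Y^o=Y1\{\chi>0\}$. The gradient of $z\mapsto\chi(z)\phi(\Omega_2^{-1/2}(M+\Omega_2z))q(z)$ integrates to zero. Therefore
$$
\Ep[Y^o\phi(Y^o)\mid s]=\Ep[\chi\nabla\phi(Y^o)+e\,\phi(Y^o)\mid s],
$$
where
$$
e=(1-\chi)Y^o+\Omega_2^{-1/2}\big(\nabla\chi(\hz)-\chi e_0(\hz)\big).
$$
The vector $e$ satisfies (\ref{eq:tail}), by (\ref{eq:score}), (\ref{eq:chi}), and Lemma \ref{lem:local} with the vectors $a_i$ and $\phi_i=\dot\mu_i-w_i$. Since $\|e\|\le C/\theta$ always, it follows that $\Ep\exp(\|e\|/(C\theta))\le e^A$. Next, Gaussian concentration gives
$$
\Ep e^{2\lambda(1-\chi)\|\widetilde Z\|}\le1+P(\chi<1)\,e^{2\lambda\sqrt p+2\lambda^2}.
$$
As $\sqrt p\le1/\theta$, this is at most $3$ for $\lambda=1/(C\theta)$ with $C$ large.

Apply Lemma \ref{lem:stein} for each value of $s$. We obtain $Z_1\sim N(0,\Id)$, independent of $s$, such that $Y^o-Z_1$ is negligible. By (\ref{eq:chi}), so is $Y-Z_1$. Let $N\sim N(0,\Sigma)$ be independent of the data. Then $S+\Omega_1\Omega_2^{-1/2}Z_1$ has the law of $S+N$. By (\ref{eq:decomp}), the laws of $X$ and $S+N$ can be coupled with negligible difference.

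Step 3. (The sign part) Consider the pivotal score $G=\sum_id_i\varepsilon_i$, and let $R=G-\Ep[G\mid s,\hz]$. Suppose $\|\hz\|\le\varrho$, and write $\widehat\mu_i=\mu_i(a_i'\hz)$. Given $(s,\hz)$, the variable $V_i$ is uniform on $(\widehat\mu_i,1)$ if $s_i=1$ and on $(-1,\widehat\mu_i)$ if $s_i=-1$. So for $i\notin H$,
$$
\Ep[\varepsilon_i\mid s,\hz]=s_i\frac{1-|\widehat\mu_i|}{1-s_i\widehat\mu_i}
=s_i+\widehat\mu_i-s_i|\widehat\mu_i|+O(\widehat\mu_i^2),
\qquad \mathrm{var}(\varepsilon_i\mid s,\hz)\le4|\widehat\mu_i| .
$$
For $i\in H$, $\varepsilon_i$ is determined by $(s,\hz)$. The term linear in $\hz$ cancels by (\ref{eq:orth}), which leaves
$$
G-R-S=-\sum_is_id_i|\widehat\mu_i|+O(\theta A+\theta\|\hz\|^2).
$$
By Lemma \ref{lem:local} with $\phi_i=|\mu_i|$, the vector $G-R-S$ is negligible.

The $\varepsilon_i$ are independent given $(s,\hz)$. Let $\Gamma$ be the conditional covariance of $R$. Lemma \ref{lem:sums}, applied conditionally, gives $Z_2\sim N(0,\Id)$ independent of $(s,\hz)$ such that $R+N-(\Sigma+\Gamma)^{1/2}Z_2$ is negligible. On the event in part 1 of Lemma \ref{lem:local},
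$$
\|(\Sigma+\Gamma)^{1/2}-\Sigma^{1/2}\|\le C\|\Gamma\|\le C\max_i|\widehat\mu_i|\le C\theta\sqrt t .
$$
Also $P(\|Z_2\|>C\sqrt t)\le e^{-t}$. Hence $R+N-\Sigma^{1/2}Z_2$ is negligible, and so is $(G+N)-(S+\Sigma^{1/2}Z_2)$. The second bracket has the law of $S+N$.

Step 4. (Conclusion) Lemma \ref{lem:sums} and (\ref{eq:orth}) couple $G+N$ with $N(0,\Omega_0)$, with negligible difference. We glue this coupling to those of Steps 2 and 3.
\end{proof}

\subsection{Coupling of the Regression Quantile Process}
We first replace the tails of the responses by convenient ones. Write $y_i=Q_i(U_i)$ with $U_i$ i.i.d.\ uniform on $(0,1)$. Extend $\beta$ from $[\alpha_0,1-\alpha_0]$ to $\RR$ by keeping $\dot\beta$ constant beyond each endpoint. Until the last step of the proof of Theorem \ref{thm:main}, we redefine
$$
Q_i(u)=x_i'\beta(u)\quad(u\in\RR),\qquad y_i=x_i'\beta(U_i).
$$
Let $F_i$ be the inverse of $Q_i$ on $\RR$. Its derivative $f_i$ lies in $[1/K,K]$ and is $K^4$-Lipschitz. Consequently
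\begin{equation}\label{eq:smooth}
\big|\{F_i(Q_i(u)+y)-u\}-\{F_i(Q_i(v)+y)-v\}\big|\le K^5|u-v|\,|y| .
\end{equation}
The distribution function $\bar F_i$ of $y_i$ is $F_i$ clipped to $[0,1]$. For $t\ge0$, define
$$
L=p\log n+t,\qquad \nu(b)=\sum_ix_i\big(1\{y_i\le x_i'b\}-\bar F_i(x_i'b)\big).
$$

\begin{lemma}[Control of Empirical Error]\label{lem:emp}
Let $\zeta^2L\le cn$. With probability at least $1-e^{-3L}$ the following hold.

1. For all $b,\tilde b$ within distance $K+1$ of $\beta(0)$ and all $\tau\ge0$,
\begin{align}
\Big\|\sum_ix_ix_i'1\{|y_i-x_i'b|\le\tau\}\Big\|&\le C(n\tau+\zeta^2L),\label{eq:slab}\\
\|\nu(b)-\nu(\tilde b)\|&\le C\Big(\big(nL\max_i|x_i'(b-\tilde b)|\big)^{1/2}+\zeta L\Big).\label{eq:modulus}
\end{align}

2. For all $u\in[\alpha/2,1-\alpha/2]$ and $\|\xi\|\le1$, every minimizer $b$ of $\sum_i\rho_u(y_i-x_i'b)+\xi'b$ satisfies $\|b-\beta(u)\|\le C\sqrt{L/n}$ and
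\begin{equation}\label{eq:linear}
\sum_ix_i(F_i(x_i'b)-u)=nJ(u)(b-\beta(u))+O(\zeta L)=-\nu(b)+O(\zeta L).
\end{equation}
\end{lemma}

We now set up the dyadic scheme, which goes back to \cite{KMT} and was brought to regression quantiles in \cite{Portnoy}. A \emph{node} of level $j$ is a closed dyadic interval $I=[l,r]\subset[0,1]$ that meets $\mU$ and has length $h=2^{-j}\ge1/n$. Its midpoint $v_I$ lies in $[\alpha/2,1-\alpha/2]$. Each endpoint is $0$, $1$, or the midpoint of an ancestor. We order the nodes by level and then from left to right. For a given node we write
$$
m=nh,\qquad \theta=\zeta/\sqrt m,\qquad [g]_I=2g(v_I)-g(l)-g(r).
$$

To break ties, fix $\xi$ with $\|\xi\|<\alpha/2$. For each midpoint $v$, let $b(v)$ minimize the coercive function $\sum_i\rho_v(y_i-x_i'b)+\xi'b$. Only finitely many linear terms occur in these problems and in (\ref{eq:force}) below. We choose $\xi$ so that all of them are generic, as almost every $\xi$ does. Put $b(0)=\beta(0)$, $b(1)=\beta(1)$, and
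$$
\delta(v)=b(v)-\beta(v),\qquad W(v)=\sum_ix_i\big(F_i(x_i'b(v))-v\big).
$$
At $v=0$ and $v=1$, the vectors $\delta(v)$, $W(v)$ and $\nu(b(v))$ vanish almost surely.

Attach an independent auxiliary uniform variable to each node. Let $\mF_I$ be generated by the vectors $b(v)$, their residual signs, and the auxiliary variables, over the nodes preceding $I$. Define the $\mF_I$-measurable quantities
\begin{gather*}
\mC_I=\{i:x_i'b(l)<y_i<x_i'b(r)\},\qquad a_i=x_i/\sqrt m,\qquad \Omega_I=\sum_{i\in\mC_I}a_ia_i',\\
\pi_i=F_i(x_i'b(r))-F_i(x_i'b(l)),\qquad b^o=\beta(v_I)+\delta(l),\\
A_I=C_A\big(p+m\|\delta(l)\|^2+m\|\delta(r)-\delta(l)\|^2/h^2\big),
\end{gather*}
where $C_A$ is a large constant. Take $K_1=2K^4$. We call $I$ \emph{regular} if the following $\mF_I$-measurable conditions hold:
\begin{enumerate}
\item[(i)] for every $i$, $x_i'b(v)$ is strictly increasing as $v$ runs over $0$, the earlier midpoints, and $1$ in increasing order;
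\item[(ii)] $\Omega_I$ has eigenvalues in $[1/2,2]$, and $\theta^2A_I\le c_1$.
\end{enumerate}
For a regular node, let
\begin{gather*}
T_i=\frac2h(y_i-x_i'b^o),\qquad
\mu_i(y)=\frac{2F_i(x_i'b^o+hy/2)-F_i(x_i'b(l))-F_i(x_i'b(r))}{\pi_i},\\
z_I=\frac{2\sqrt m}{h}(b(v_I)-b^o),\qquad
X_I=1\{\|z_I\|\le\varrho\}\sum_{i\in\mC_I}a_i\mu_i(a_i'z_I).
\end{gather*}
The next lemma shows that the pivotal structure reappears inside each regular node.

\begin{lemma}[Conditional Pivotality]\label{lem:pivot}
Let $I$ be regular. Given $\mF_I$, the family $(a_i,T_i,\mu_i)_{i\in\mC_I}$, with a suitable linear term $\xi_I$, satisfies M.1--M.3 with $A=A_I$. The corresponding vector $X$ of Theorem \ref{thm:step} equals $X_I$ almost surely. Moreover, $\pi_i\in[h/2,2h]$ for all $i\le n$. If $\|z_I\|\le\varrho$, then $x_i'b(l)<x_i'b(v_I)<x_i'b(r)$ for all $i\le n$.
\end{lemma}

For a large constant $C_0$, let $j^*$ be the largest $j$ with $n2^{-j}\ge C_0\zeta^2L$. A \emph{branch} is a nested sequence of nodes of levels $0,\ldots,j^*$. Bounding the levels one at a time would lose a factor $\log n$. The next lemma bounds them together.

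\begin{lemma}[Sums along a Branch]\label{lem:branch}
Let $C_0$ be large enough and $C_0\zeta^2L\le n$. With probability at least $1-2e^{-3L}$, the conclusions of Lemma \ref{lem:emp} hold, all nodes of level at most $j^*$ are regular, and along every branch
$$
\sum_I\Big(A_I+\theta^{-2}\|\Omega_I-\Id\|^2+\zeta^{-1}\big\|[W]_I-\sqrt m\,X_I\big\|\Big)\le CL .
$$
The constant $C$ does not depend on $C_0$.
\end{lemma}

With these lemmas in hand we prove the first main result.

\begin{theorem}[Strong Approximation of Regression Quantiles]\label{thm:main}
Assume D.1 and D.2. There are constants $c,C$, depending only on $K,\alpha,\alpha_0$, and a standard Brownian bridge $B$ in $\RR^p$ such that
$$
P\Big(\mE_n(B)>C\,\frac{\zeta\,(p\log n+t)}{\sqrt n}\Big)\le e^{-t}
$$
for every $t\ge0$ obeying the growth condition $\zeta^2(p\log n+t)\le cn$.
\end{theorem}

The same bridge serves all values of $t$. For bounded $\zeta$ the inequality has the form of the one in \cite{KMT}, for $t$ up to a multiple of $n$.

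\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1. (Construction) Visit the nodes in order. At a regular node, apply Theorem \ref{thm:step} given $\mF_I$, which Lemma \ref{lem:pivot} permits. This produces a vector $Z_I$, a function of $X_I$, $\mF_I$ and the node's auxiliary variable. It is $N(0,\Id)$ given $\mF_I$, and
\begin{equation}\label{eq:super}
\Ep\big[\exp(Y_I/C-A_I)\mid\mF_I\big]\le1,\qquad Y_I=\langle X_I-\Omega_I^{1/2}Z_I\rangle .
\end{equation}
At any other node, generate $Z_I\sim N(0,\Id)$ from the auxiliary variable alone. Each $Z_I$ is measurable with respect to the $\sigma$-fields of later nodes, so the $Z_I$ are i.i.d. Assign further independent standard normal vectors to the remaining dyadic intervals. L\'evy's midpoint construction gives a standard Brownian bridge $B$ with $[B]_I=\sqrt h\,Z_I$. None of this depends on $t$.

Step 2. (Dyadic points) There are at most $n$ branches. By (\ref{eq:super}), Markov's inequality and the union bound, with probability at least $1-e^{-3L}$ every branch satisfies
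$$
\sum_{I\text{ regular}}(Y_I/C-A_I)\le4L .
$$
By chi-square tail bounds and L\'evy's inequality, with probability at least $1-e^{-3L}$ we have $\sum_I\|Z_I\|^2\le CL$ along every branch and
\begin{equation}\label{eq:BM}
\sup_{u\in I}\|B(u)-B(v_I)\|\le C\sqrt{hL}\quad\text{for all nodes of level }j^* .
\end{equation}
We work on these two events and the event of Lemma \ref{lem:branch}. Their intersection has probability at least $1-4e^{-3L}\ge1-e^{-t}$.

Along each branch $\sum_IY_I\le CL$, while $\theta^{-2}\ge C_0L$. Fix $C_0$ larger than this $C$. Then the truncation in $Y_I$ is inactive, so $\sqrt m\|X_I-\Omega_I^{1/2}Z_I\|=\zeta Y_I$. Also
$$
\sqrt m\,\|(\Omega_I^{1/2}-\Id)Z_I\|\le\zeta\big(\theta^{-2}\|\Omega_I-\Id\|^2+\|Z_I\|^2\big).
$$
Together with Lemma \ref{lem:branch}, this gives $\sum_I\|[W-\sqrt nB]_I\|\le C\zeta L$ along every branch. The function $g=W-\sqrt nB$ vanishes at $0$ and $1$, and $g(v_I)=(g(l)+g(r)+[g]_I)/2$. By induction along the branch,
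\begin{equation}\label{eq:grid}
\|W(v_I)-\sqrt nB(v_I)\|\le C\zeta L\quad\text{for all nodes of level }j^* .
\end{equation}

Step 3. (All quantile indices) Let $u\in\mU$. Let $I$ be a node of level $j^*$ containing $u$, so that $m\le2C_0\zeta^2L$. Put $\widehat\delta=\hb(u)-\beta(u)$ and $D=n\|\widehat\delta-\delta(v_I)\|$. By (\ref{eq:modulus}), (\ref{eq:linear}) and the Lipschitz property of $J$,
$$
D\le C\big(\sqrt{L(m+\zeta D)}+\zeta L+h\sqrt{nL}\big).
$$
Since $h\sqrt{nL}\le\sqrt{mL}\le C\zeta L$, this gives $D\le C\zeta L$. Therefore $nJ(u)\widehat\delta=W(v_I)+O(\zeta L)$. By (\ref{eq:BM}) and (\ref{eq:grid}), $\mE_n(B)\le C\zeta L/\sqrt n$.

Step 4. (The original responses) Consider the open set of those $b$ with $x_i'\beta(\alpha_0)<x_i'b<x_i'\beta(1-\alpha_0)$ for all $i$. On this set the original and the modified criteria differ by a constant, because a modified response stays on the same side of $x_i'b$. For $c$ small, Lemma \ref{lem:emp} shows that the set contains all minimizers of the modified criterion, for all $u\in\mU$. By convexity the two criteria then have the same minimizers.
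\end{proof}

\subsection{Optimality of the Rate}
The lower bound rests on the fact that the fitted quantile at the mean design point is monotone in $u$ \cite{BK82}, while its Gaussian approximation is not.

\begin{theorem}[Lower Bound for Every Design]\label{thm:lower}
Let D.1 and D.2 hold with fixed constants as $n\to\infty$. For any standard Brownian bridges $B_n$ defined on the same space as the data,
$$
P\Big(\mE_n(B_n)\ge\frac{\log n}{10K^4\sqrt n}\Big)\to1 .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\bar x=\En[x_i]$. Adding the optimality inequalities at $u<v$ gives $\bar x'\hb(u)\le\bar x'\hb(v)$. By D.1 and D.2, $J(u)\dot\beta(u)=\bar x$, the norm of $\dot\beta(u)$ lies in $[1/K,K]$, and $\dot\beta$ is $K$-Lipschitz. So for $u$ and $v=u+h$ in $\mU$,
$$
0\le\sqrt nKh+\dot\beta(v)'B_n(v)-\dot\beta(u)'B_n(u)+2K\mE_n(B_n).
$$
Take $h=\log n/(4K^4n)$ and at least $cn/\log n$ non-overlapping intervals $[u,v]\subset\mU$. Write $B_n(u)=\mathbb W(u)-u\mathbb W(1)$ with $\mathbb W$ a Brownian motion. The Gaussian term above equals $\dot\beta(u)'(\mathbb W(v)-\mathbb W(u))$ plus a centered normal remainder with standard deviation at most $2Kh$. With probability tending to one, all remainders are $O(h\sqrt{\log n})$.

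The leading terms are independent, with variances at least $h/K^2$. Each is below $-\sqrt{h\log n}/K$ with probability at least $c/\sqrt{n\log n}$. So at least one of them is, with probability tending to one. For that interval,
$$
2K\mE_n(B_n)\ge\frac{\sqrt{h\log n}}K-\sqrt nKh-Ch\sqrt{\log n}
=\Big(\frac1{4K^3}-o(1)\Big)\frac{\log n}{\sqrt n}.\qedhere
$$
\end{proof}

\subsection{Accuracy of Uniform Bands}
Let $\mathcal T$ be any non-empty set of pairs $(u,\ell)$ with $u\in\mU$ and $\ell\in\RR^p\setminus\{0\}$. With $\sigma(u,\ell)=\sqrt{u(1-u)}\,\|J(u)^{-1}\ell\|$, define
$$
M_n=\sup_{\mathcal T}\frac{\sqrt n\,|\ell'(\hb(u)-\beta(u))|}{\sigma(u,\ell)},\qquad
M^*=\sup_{\mathcal T}\frac{|\ell'J(u)^{-1}B(u)|}{\sigma(u,\ell)} .
$$

\begin{corollary}[Supremum Statistics]
Under D.1 and D.2,
$$
\sup_y|P(M_n\le y)-P(M^*\le y)|\le C(1+\Ep M^*)\,\frac{\zeta p\log n}{\sqrt n}.
$$
\end{corollary}

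For bounded designs the right side is $O(n^{-1/2}\log n)$. The statistic uses the true matrix $J(u)$, and the effect of estimating it is a separate question.

\begin{proof}
If the growth condition fails at $t=\log n$, the bound is trivial. Otherwise apply Theorem \ref{thm:main} with this $t$, and note that $|M_n-M^*|\le C\mE_n(B)$. The supremum $M^*$ of the absolute value of a separable centered Gaussian process with unit variances satisfies $\sup_yP(|M^*-y|\le\epsilon)\le4\epsilon(1+\Ep M^*)$ \cite[Corollary 2.1]{CCK}. The claim follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:dual}}

Part 1. If $\sum_i\lambda_ia_i=0$ with $\lambda\ne0$, then $\sum_i\lambda_iT_i\ne0$ almost surely. Choose one such $\lambda$ for each linearly dependent subfamily of the $a_i$. It follows that, almost surely, the $a_i$ with zero residual at any given $z$ are linearly independent.

Part 2. A point $z$ is optimal if and only if $\xi=\sum_i\tilde\sigma_ia_i$ for some $\tilde\sigma\in[-1,1]^k$ that agrees with the signs of the non-zero residuals. By genericity, at least $p$ coordinates of $\tilde\sigma$ are interior. By part 1, they form the set $H$ of zero residuals, and $|H|=p$. This gives the bound on $\sum_is_ia_i-\xi$. At any point with residuals $r_i$, the criterion equals
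$$
\sum_i\tilde\sigma_iT_i+\sum_i(|r_i|-\tilde\sigma_ir_i).
$$
So every minimizer has $r_i=0$ on $H$, and hence equals $a_H^{-1}T_H$.

Part 3. Let $\mathcal S$ consist of the sign vectors $\sigma$ whose zero set $H$ has $p$ elements, with $a_H$ invertible and $\xi-\sum_i\sigma_ia_i\in a_H'[-1,1]^p$. This set does not depend on the data. The optimality condition gives (\ref{eq:event}). The remaining claims follow from the change of variables $T_H=a_Hz$ and independence. \qed

\section{Proofs of Lemmas \ref{lem:stein}--\ref{lem:local} (used in Theorem \ref{thm:step})}

\begin{proof}[Proof of Lemma \ref{lem:stein}] (From Integration by Parts to Coupling)
For $0\le t\le\pi/2$ let $X_t=X\cos t+\widetilde Z\sin t$. The laws of $X_t$ solve the continuity equation with velocity
$$
v_t(x)=\Ep[\widetilde Z\cos t-X\sin t\mid X_t=x].
$$
For a test function $\psi$, the hypothesis and Gaussian integration by parts give
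\begin{align*}
\Ep[X\psi(X_t)]&=\cos t\;\Ep[\chi\nabla\psi(X_t)]+\Ep[e\,\psi(X_t)],\\
\Ep[\chi\widetilde Z\psi(X_t)]&=\sin t\;\Ep[\chi\nabla\psi(X_t)].
\end{align*}
Hence $v_t=k_t\cos t-e_t\sin t$, where
$$
k_t(x)=\Ep[(1-\chi)\widetilde Z\mid X_t=x],\qquad e_t(x)=\Ep[e\mid X_t=x].
$$
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a weakly continuous solution of the continuity equation with square integrable velocity is the family of marginals of a random absolutely continuous path $(Y_t)$ with $\dot Y_t=v_t(Y_t)$ for almost every $t$. Thus $(Y_0,Y_{\pi/2})$ couples the laws of $X$ and $Z$, and
$$
\|Y_0-Y_{\pi/2}\|\le\int_0^{\pi/2}\Big(2\|e_t(Y_t)\|\frac{\sin t}2+2\|k_t(Y_t)\|\frac{\cos t}2\Big)dt .
$$
Each of the two weights has total mass $1/2$. Apply Jensen's inequality to this integral, and then to the conditional expectations defining $e_t$ and $k_t$.
\end{proof}

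\begin{proof}[Proof of Lemma \ref{lem:sums}] (Smoothed Sums)
Let $Y=R+N$, and let $\gamma$ be the density of $N$. Let $\tilde\eta_i$ be independent copies of $\eta_i$, and put $\Delta_i=d_i(\eta_i-\tilde\eta_i)$. Consider the involution
$$
(\eta_i,\tilde\eta_i,N)\mapsto(\tilde\eta_i,\eta_i,N+\Delta_i).
$$
It preserves $Y$, changes the sign of $\Delta_i$, and preserves the product of the law of $(\eta_i,\tilde\eta_i)$ with Lebesgue measure. It also preserves $\gamma(N)\gamma(N+\Delta_i)/(\gamma(N)+\gamma(N+\Delta_i))$, as in Barker's acceptance rule \cite{Barker}. Hence
$$
\Ep\Big[\frac{\Delta_i\phi(Y)}{1+e^{\tau_i}}\Big]=0,\qquad
\tau_i=\Delta_i'\Sigma^{-1}N+\tfrac12\Delta_i'\Sigma^{-1}\Delta_i .
$$
Now $2/(1+e^\tau)=1-\tanh(\tau/2)$, and $\tilde\eta_i$ is centered and independent of $Y$. So $\Ep[R\phi(Y)]=\sum_i\Ep[\Delta_i\tanh(\tau_i/2)\phi(Y)]$. Combining this with $\Ep[N\phi(Y)]=\Sigma\,\Ep\nabla\phi(Y)$ gives
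$$
\Ep[Y\phi(Y)]=(\Sigma+\Gamma)\Ep\nabla\phi(Y)+\Ep[e\,\phi(Y)],\qquad
e=\sum_i\Delta_i\tanh(\tau_i/2)-\Gamma\Sigma^{-1}N .
$$
Use that $\tanh$ is $1$-Lipschitz, that $|\tanh(y/2)-y/2|\le y^2$, and that $\sum_i\|d_i\|^2\le2p$. We get
$$
\|e\|\le C\Big(\Big\|\tfrac12\sum_i\Delta_i\Delta_i'-\Gamma\Big\|\,\|N\|+\theta p+\theta\|N\|^2\Big).
$$
For a unit vector $v$, $\sum_i(v'd_i)^4\le C\theta^2$. For $t\ge p$, Hoeffding's inequality on a $1/4$-net of the sphere bounds the matrix norm by $C\theta\sqrt t$ with probability at least $1-e^{-t}$. Thus $P(\|e\|>C\theta t)\le2e^{-t}$ for all $t\ge p$. Now apply Lemma \ref{lem:stein} to $(\Sigma+\Gamma)^{-1/2}Y$, with $\chi=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}] (Localization and Sign Sums)
Part 1. Let $\Psi(z)=\sum_i(|T_i-a_i'z|-|T_i|)+\xi'z$. For $\|z\|\le\varrho$,
$$
\Ep\Psi(z)=\sum_i\int_0^{a_i'z}\mu_i(y)\,dy+\xi'z\ge\frac{\|z\|^2}{4K_1}-3\sqrt A\,\|z\| .
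$$
Use symmetrization, the contraction inequality for convex increasing functions of Rademacher suprema \cite[Theorem 4.12]{LT}, and a $1/2$-net of the sphere. They give
$$
\Ep\exp\Big(\lambda\sup_{\|z\|\le r}|\Psi(z)-\Ep\Psi(z)|\Big)
\le\Ep\exp\Big(4\lambda r\Big\|\sum_i\varepsilon_ia_i\Big\|\Big)\le5^pe^{64\lambda^2r^2}.
$$
So the supremum is at most $C'r\sqrt t$ with probability at least $1-e^{-t}$. Take $r=C\sqrt t$ with $C\ge1$ large, and then $c_1$ so small that $r\le\varrho$. On that event $\Psi>0$ on the sphere of radius $r$. Since $\Psi$ is convex and $\Psi(0)=0$, we get $\|\hz\|\le r$.

Part 2. We first replace $s_i$ by $\varepsilon_i$. Consider the Rademacher process
$$
(v,z)\mapsto\sum_i\varepsilon_i(v'd_i)\phi_i(a_i'z),\qquad \|v\|\le1,\ \|z\|\le r .
$$
Here $|\phi_i(a_i'z)|\le C\theta\sqrt t$. The increments are therefore sub-Gaussian for the metric $C\theta\sqrt t\,(\|v-\tilde v\|+\|z-\tilde z\|/r)$. The entropy integral is at most $C\theta\sqrt{tp}$, and the diameter is at most $C\theta\sqrt t$. By Dudley's tail bound \cite[Theorem 8.1.6]{Vershynin}, the supremum is at most $C\theta t$ with probability at least $1-2e^{-t}$.

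Suppose $\|\hz\|\le r$. Then $s_i\ne\varepsilon_i$ implies $|V_i|\le|\mu_i(a_i'\hz)|$, so $i$ lies in $\mathcal B=\{i:|V_i|\le C\theta\sqrt t\}$. Apply Bernstein's inequality on a net of the sphere, and use $\theta^2t\le\theta\sqrt t$. With probability at least $1-Ce^{-t}$,
$$
\Big\|\sum_{\mathcal B}a_ia_i'\Big\|+\Big\|\sum_{\mathcal B}d_id_i'\Big\|\le C\theta\sqrt t,
\qquad \sum_{\mathcal B}\mu_i(0)^2\le C\theta\sqrt t\,A .
$$
Then $\sum_{\mathcal B}\phi_i(a_i'\hz)^2\le C\theta t^{3/2}$. By the Cauchy--Schwarz inequality,
$$
\Big\|\sum_i(s_i-\varepsilon_i)d_i\phi_i(a_i'\hz)\Big\|\le C(\theta\sqrt t)^{1/2}(\theta t^{3/2})^{1/2}=C\theta t .\qedhere
$$
\end{proof}

\section{Proofs of Lemmas \ref{lem:emp}--\ref{lem:branch} (used in Theorem \ref{thm:main})}

\begin{proof}[Proof of Lemma \ref{lem:emp}] (Control of Empirical Error)
Part 1. The bound (\ref{eq:slab}) is trivial for $\tau\ge1$. Take $b,\tilde b$ in an $n^{-2}$-net of the ball, $v$ in a $1/4$-net of the sphere, and $\tau\in\{k/n:1\le k\le n+2\}$. There are at most $e^{Cp\log n}$ choices. For each we have three sums of independent terms:
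\begin{itemize}
\item The terms $(v'x_i)^21\{|y_i-x_i'b|\le\tau\}$ lie in $[0,\zeta^2]$ and have total mean at most $2Kn\tau$.
\item The terms of $v'(\nu(b)-\nu(\tilde b))$ are bounded by $2\zeta$ and have total variance at most $Kn\max_i|x_i'(b-\tilde b)|$.
\item The number of $i$ with $|y_i-x_i'b|\le1/n$ has mean at most $2K$.
\end{itemize}
Bernstein's inequality and the union bound give (\ref{eq:slab}) and (\ref{eq:modulus}) on the nets, and they bound the last count by $CL$. Moving $b$ to the nearest net point changes each $x_i'b$ by at most $1/n$. So it widens a slab by at most $1/n$ and changes $\nu$ by at most $C\zeta L$.

Part 2. We have $\|\beta(u)-\beta(0)\|\le K$ and $\nu(\beta(0))=0$. Let $b=\beta(u)+\delta$ with $\|\delta\|=r$ and $\zeta r\le\alpha/(2K)$. Then $F_i(x_i'b)=\bar F_i(x_i'b)$, and (\ref{eq:modulus}) gives $\|\nu(b)\|\le C'\sqrt{nL}$. The vector
$$
\sum_ix_i(F_i(x_i'b)-u)+\nu(b)+\xi
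$$
is a subgradient of the criterion at $b$. Its inner product with $\delta$ is at least $nr^2/K-r(C'\sqrt{nL}+1)$. This is positive for $r=C\sqrt{L/n}$, a radius that the growth condition allows. By convexity, all minimizers lie within $r$ of $\beta(u)$.

At a minimizer, the Taylor remainder in the first equality of (\ref{eq:linear}) is $O(n\zeta r^2)=O(\zeta L)$. At most $p$ residuals vanish, by Lemma \ref{lem:dual}. So the optimality condition gives
\begin{equation}\label{eq:foc}
\Big\|\sum_ix_i(1\{y_i\le x_i'b\}-u)\Big\|\le2p\zeta,
\end{equation}
which yields the second equality. Note that (\ref{eq:foc}) holds almost surely, and also with a strict inequality in the indicator.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pivot}] (Conditional Pivotality)
Step 1. (Conditional law) Fix the sign vectors at the earlier midpoints, and let $H^*$ be the union of their zero sets. On the event that these signs occur, the earlier $b(v)$ carry the same information as $(y_i)_{i\in H^*}$. By (\ref{eq:event}), this event constrains each other $y_i$ only to an interval determined by $(y_i)_{i\in H^*}$. Given $\mF_I$, the other $y_i$ are therefore independent, with their original laws restricted to those intervals.

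No earlier midpoint lies in $(l,r)$. By (i), each $i\in\mC_I$ is outside $H^*$, and its interval is $(x_i'b(l),x_i'b(r))$. This interval lies in the support of $y_i$. Hence the variables
$$
\mu_i(T_i)=\frac{2U_i-F_i(x_i'b(l))-F_i(x_i'b(r))}{\pi_i},\qquad i\in\mC_I,
$$
are conditionally i.i.d.\ uniform on $(-1,1)$.

Step 2. (The functions $\mu_i$) Let $\omega_i=|x_i'\delta(l)|+|x_i'(\delta(r)-\delta(l))|/h$. By (ii),
$$
\max_{i\le n}\omega_i\le\theta\sqrt{2A_I/C_A},\qquad \sum_{i\in\mC_I}\omega_i^2\le4A_I/C_A .
$$
By (\ref{eq:smooth}), $|\pi_i-h|+\pi_i|\mu_i(0)|\le Ch\omega_i$. For $C_A$ large, this gives $\pi_i\in[h/2,2h]$ and the bounds on $\mu_i(0)$ in M.3. Since $\dot\mu_i(y)=hf_i(x_i'b^o+hy/2)/\pi_i$, condition M.2 holds. Moreover, (\ref{eq:half}) holds for all $i\le n$. So if $b=b^o+hz/(2\sqrt m)$ and $\|z\|\le2\varrho$, then $x_i'b(l)<x_i'b<x_i'b(r)$ for all $i\le n$.

Step 3. (The linear term) For these $b$, the residuals outside $\mC_I$ have fixed signs. Up to a positive factor and an additive constant, the criterion defining $b(v_I)$ then equals $\sum_{i\in\mC_I}|T_i-a_i'z|+\xi_I'z$, where
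\begin{equation}\label{eq:force}
\sqrt m\,\xi_I=2\xi+\sum_ix_i\big(1\{y_i\le x_i'b(l)\}-l\big)+\sum_ix_i\big(1\{y_i<x_i'b(r)\}-r\big).
\end{equation}
This vector is $\mF_I$-measurable and generic. By (\ref{eq:foc}), $\|\xi_I\|\le6p\theta\le\theta A_I$. The two criteria are convex, have unique minimizers, and agree on $\{\|z\|\le2\varrho\}$. So if either minimizer has norm at most $\varrho$, the two coincide. Hence $X=X_I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:branch}] (Sums along a Branch)
We divide the proof into five steps. No constant $C$ below depends on $C_0$.

Step 1. (A multiscale inequality) Let $h_j=2^{-j}$ and $m_j=nh_j$. Let $\psi_{ij}$, for $i\le n$ and $j\le j^*$, be non-random functions with $|\psi_{ij}|\le C$ and $P(\psi_{ij}(y_i)\ne0)\le Ch_j$. Put $\tilde\psi_{ij}=\psi_{ij}(y_i)-\Ep\psi_{ij}(y_i)$. We claim that for any constant $C'$, with probability at least $1-e^{-C'L}$,
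\begin{equation}\label{eq:multi}
\sum_{j\le j^*}\frac1{m_j}\Big(\Big\|\sum_ix_i\tilde\psi_{ij}\Big\|^2+\zeta^{-2}\Big\|\sum_ix_ix_i'\tilde\psi_{ij}\Big\|^2\Big)\le CL .
\end{equation}
Let $(\lambda_j)$ range over a $1/2$-net of the unit sphere of $\RR^{j^*+1}$. Let each $e_j$ range over a $1/4$-net of the unit sphere of $\RR^p$. There are at most $e^{Cp\log n}$ choices. It suffices to bound $|\sum_{i,j}k_{ij}\tilde\psi_{ij}|$ by $C\sqrt L$ for each choice, where
$$
k_{ij}=\lambda_j\frac{e_j'x_i}{\sqrt{m_j}}\quad\text{or}\quad k_{ij}=\lambda_j\frac{(e_j'x_i)^2}{\zeta\sqrt{m_j}} .
$$
In both cases $|k_{ij}|\le|\lambda_j||e_j'x_i|/\sqrt{m_j}$. The variables $\sum_jk_{ij}\psi_{ij}(y_i)$ are independent across $i$ and bounded by $C\zeta\sum_jm_j^{-1/2}\le C/\sqrt L$. Since $\min(h_j,h_{j'})=2^{-|j-j'|/2}\sqrt{h_jh_{j'}}$, their total variance is at most
$$
C\sum_i\sum_{j,j'}|k_{ij}k_{ij'}|\min(h_j,h_{j'})\le C\sum_{i,j}k_{ij}^2h_j\le C .
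$$
Bernstein's inequality and the union bound prove (\ref{eq:multi}).

Step 2. (One anchor for a whole branch) Fix a branch, and let $u_0$ be the midpoint of its last node. Fix $\delta_0$ in an $n^{-2}$-net of the centered ball whose radius $C\sqrt{L/n}$ is given by Lemma \ref{lem:emp}. For a node $I$ of the branch, define
\begin{gather*}
q_i(v)=Q_i(v)+x_i'\delta_0,\qquad \mC^o=\{i:q_i(l)<y_i\le q_i(r)\},\\
\pi_i^o=P(i\in\mC^o),\qquad \kappa_i=[F_i\circ q_i]_I .
\end{gather*}
By (\ref{eq:smooth}),
\begin{equation}\label{eq:anchor}
|\pi_i^o-h|+|\kappa_i|\le Ch|x_i'\delta_0| .
\end{equation}
Here clipping of $F_i$ can affect $\pi_i^o$ only if $l=0$ or $r=1$. In that case $h\ge\alpha$, and the bound follows because $\bar F_i$ is Lipschitz.

We apply Step 1 to eight families, with $v$ standing for $l$, $v_I$ or $r$ at each level. Three of them are $1\{y_i\le q_i(v)\}-1\{y_i\le q_i(u_0)\}$. The other five are $1\{i\in\mC^o\}$ multiplied by $1$, by $f_i(q_i(v))$, or by $\kappa_i/(h\zeta\|\delta_0\|)$, with $0/0=0$. Let $G_I^2$ be the sum, over these families, of the terms of (\ref{eq:multi}) at the level of $I$. Put
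$$
\Lambda_I=G_I+\theta L+\sqrt{hL}.
$$
Along a branch, $\sum_I\theta^2\le2/L$ and $\sum_Ih\le2$. By the union bound, with probability at least $1-e^{-3L}$,
\begin{equation}\label{eq:Lambda}
\sum_I\Lambda_I^2\le CL\quad\text{for all branches and all }\delta_0\text{ in the net}.
\end{equation}
From now on we argue deterministically on this event and the event of Lemma \ref{lem:emp}. For each branch, choose $\delta_0$ within $n^{-2}$ of $\delta(u_0)$. Define
$$
\Delta_v=\delta(v)-\delta_0,\qquad
D_I=\sqrt m\,\Big(\|\delta_0\|+h^{-1}\sum_{v\in\{l,v_I,r\}}\|\Delta_v\|\Big).
$$

Step 3. (Increments) Let $v\in\{l,v_I,r\}$. The first three families give
$$
\|\nu(\beta(v)+\delta_0)-\nu(\beta(u_0)+\delta_0)\|\le\sqrt m\,G_I .
$$
By (\ref{eq:modulus}), it follows that
$$
\|\nu(b(v))-\nu(b(u_0))\|\le\sqrt m\,G_I+C\big(\sqrt{\zeta Ln\|\Delta_v\|}+\zeta L\big).
$$
By (\ref{eq:linear}) and the Lipschitz property of $J$, the vector on the left equals $-nJ(v)\Delta_v+O(m\|\delta_0\|+\zeta L)$. Solving the resulting inequality gives
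$$
n\|\Delta_v\|\le C(\sqrt m\,G_I+\zeta L+m\|\delta_0\|).
$$
Since $\sqrt m\|\delta_0\|\le C\sqrt{hL}$, we obtain
\begin{equation}\label{eq:D}
D_I\le C\Lambda_I,\qquad A_I\le C(p+\Lambda_I^2).
\end{equation}

Step 4. (Gram matrices and regularity) Each $i$ in the symmetric difference $\mC_I\triangle\mC^o$ satisfies $|y_i-x_i'b(v)|\le\zeta\|\Delta_v\|$ for $v=l$ or $v=r$. So (\ref{eq:slab}) and (\ref{eq:D}) give
\begin{equation}\label{eq:symdiff}
\Big\|\sum_{i\in\mC_I\triangle\mC^o}x_ix_i'\Big\|\le C\zeta\sqrt m\,\Lambda_I .
\end{equation}
Write $1_i=1\{i\in\mC_I\}$ and $1_i^o=1\{i\in\mC^o\}$. Then
$$
m(\Omega_I-\Id)=\sum_ix_ix_i'\big\{(1_i-1_i^o)+(1_i^o-\pi_i^o)+(\pi_i^o-h)\big\}.
$$
The three parts are bounded by (\ref{eq:symdiff}), the definition of $G_I$, and (\ref{eq:anchor}). Hence
\begin{equation}\label{eq:gram}
\|\Omega_I-\Id\|\le C\theta\Lambda_I .
\end{equation}
Every node of level at most $j^*$ belongs to a branch, and it satisfies $\theta^2(p+\Lambda_I^2)\le C/C_0$. For $C_0$ large, (ii) therefore holds at all these nodes, and $2D_I\le\varrho$. The root satisfies (i). At a regular node $\|z_I\|\le2D_I$, so Lemma \ref{lem:pivot} shows that (i) passes to the next node. By induction, all these nodes are regular and have $\|z_I\|\le\varrho$.

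Step 5. (Second differences) Let $\lambda_i=[F_i(x_i'b(\cdot))]_I$, which equals $\pi_i\mu_i(a_i'z_I)$. Then
\begin{equation}\label{eq:second}
[W]_I-\sqrt m\,X_I=\sum_ix_i\frac{\lambda_i}h\Big(h-1_i\frac h{\pi_i}\Big).
\end{equation}
Define
$$
\omega_i=|x_i'\delta_0|+h^{-1}\sum_{v\in\{l,v_I,r\}}|x_i'\Delta_v|,\qquad
\lambda_i^o=\kappa_i+\big[v\mapsto f_i(q_i(v))\,x_i'\Delta_v\big]_I .
$$
By (\ref{eq:smooth}), (\ref{eq:anchor}) and Taylor's formula,
$$
|\lambda_i|+|\lambda_i^o|+|\pi_i-h|+|\pi_i^o-h|\le Ch\omega_i,\qquad |\lambda_i-\lambda_i^o|\le Ch^2\omega_i^2 .
$$
By D.1 and (ii), $\sum_i(h+1_i)\omega_i^2\le CD_I^2$.

In (\ref{eq:second}), replace $h-1_ih/\pi_i$ by $\pi_i^o-1_i$, and then replace $\lambda_i$ by $\lambda_i^o$. Each replacement changes the sum by at most $C\zeta\sum_i(h+1_i)\omega_i^2\le C\zeta\Lambda_I^2$. Next replace $1_i$ by $1_i^o$. By the Cauchy--Schwarz inequality and (\ref{eq:symdiff}), this changes the sum by at most
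$$
C\sup_{\|e\|=1}\sum_{i\in\mC_I\triangle\mC^o}|e'x_i|\,\omega_i\le C\zeta\sqrt m\,\Lambda_I\frac{D_I}{\sqrt m}\le C\zeta\Lambda_I^2 .
$$
The remaining sum is $\sum_ix_i(\lambda_i^o/h)(\pi_i^o-1_i^o)$. By the last four families of Step 2, its norm is at most
$$
C\zeta\sqrt m\,G_I\Big(\|\delta_0\|+h^{-1}\sum_v\|\Delta_v\|\Big)\le C\zeta\Lambda_I^2 .
$$
Thus $\|[W]_I-\sqrt m\,X_I\|\le C\zeta\Lambda_I^2$. We sum this bound, (\ref{eq:D}) and (\ref{eq:gram}) along the branch, using (\ref{eq:Lambda}) and $p(j^*+1)\le CL$.
\end{proof}

\end{document}
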